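\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Operator splitting for the semiclassical NLS equation]{Operator splitting for the semiclassical\\ nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
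  We study the split-step Fourier method, with time step $\tau$ and highest frequency $N$, for $i\eps u_t=-\frac{\eps^2}{2}\Delta u+\abs{u}^2u$ on $\T^d$ with smooth WKB data. If $\eps N$ is large and $\frac d2\eps\tau N^2$ stays below $\pi$, then Godunov and Strang splitting give the density and the current to first and second order, uniformly in $\eps$, for as long as the WKB form persists. The constant $\pi$ is sharp. In particular, time steps of order $\eps$ are sufficient, and time steps independent of $\eps$ are not.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is operator splitting for the defocusing cubic Schr\"odinger equation in the semiclassical regime. The equation is a basic model for Bose--Einstein condensates and for light in Kerr media, and in this regime the wave length is much shorter than the scale on which the intensity varies. After scaling, the problem takes the form
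\begin{equation}
  \label{eq:main}
  \begin{cases}
    i\eps u_t=-\frac{\eps^2}{2}\Delta u+\abs{u}^2u, \quad x\in\T^d,\ 0\le t\le T,&\\
    u|_{t=0}=a_0e^{i\phi_0/\eps},&
  \end{cases}
\end{equation}
where $\T^d=(\R/2\pi\Z)^d$, $d\ge1$, $0<\eps\le1$, $a_0$ is complex and $\phi_0$ is real. The quantities of physical interest are the density and the current,
\begin{equation*}
  \rho=\abs{u}^2,\qquad J=\eps\im(\bar u\nabla u).
\end{equation*}
The mass $\int\abs{u}^2dx$ and the energy $\frac12\int(\eps^2\abs{\nabla u}^2+\abs{u}^4)\,dx$ are constant in time. Here and below, the measure on $\T^d$ has total mass one.

The limit $\eps\to0$ was analyzed by G\'erard \cite{Gerard} for analytic data and by Grenier \cite{Grenier} for Sobolev data. The pair $(\rho,J)$ converges to a solution of the compressible Euler equations. While that solution is smooth, $u$ keeps the WKB form $ae^{i\phi/\eps}$, with $a$ and $\phi$ smooth uniformly in $\eps$.

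The standard numerical method for \eqref{eq:main} alternates between the equations
\begin{equation}
  \label{eq:sub}
  i\eps u_t=-\tfrac{\eps^2}{2}\Delta u\qquad\text{and}\qquad i\eps u_t=\abs{u}^2u,
\end{equation}
which can both be solved explicitly. Fix $N\in\N$ and consider the uniform grid of width $h=2\pi/(2N+1)$. We identify a grid function with its trigonometric interpolant, whose frequencies lie in $\{-N,\dots,N\}^d$, and we let $\Omega$ be the operator $-\frac{\eps^2}{2}\Delta$ on these interpolants. For a time step $\tau>0$ put $t_n=n\tau$ and
\begin{equation*}
  \sigma=\tau/\eps,\qquad \cN(u)=e^{-i\sigma\abs{u}^2}u,
\end{equation*}
where $\cN$ is evaluated at the grid points. Starting from the grid values $u^0$ of the initial data, \emph{Godunov} (or Lie--Trotter) \emph{splitting} is the recursion
\begin{equation}
  \label{eq:godunov}
  u^{n+1}=e^{-i\sigma\Omega}\cN(u^n),
\end{equation}
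and \emph{Strang splitting} is the recursion
\begin{equation}
  \label{eq:strang}
  u^{n+1}=e^{-i\sigma\Omega/2}\cN\bigl(e^{-i\sigma\Omega/2}u^n\bigr).
\end{equation}
We write $\rho^n$ and $J^n$ for the density and the current of $u^n$. The schemes without space discretization correspond to $N=\infty$.

For fixed $\eps$ there is a well developed convergence theory; see \cite{BBD,Lubich} and, for recent work, \cite{ChauleurKemlin,FengWu}. It does not control the dependence on $\eps$, and the usual Gronwall argument produces a factor $e^{CT/\eps}$. For the linear equation, observables can be computed with time steps independent of $\eps$ \cite{BJM1,GJP}. For \eqref{eq:main}, Bao, Jin, and Markowich \cite{BJM2} were led by numerical experiments to the meshing strategy $h=O(\eps)$, $\tau=O(\eps)$; see also the survey \cite{JMS}. The local error was studied by Descombes and Thalhammer \cite{DT}. Carles \cite{Carles} justified time steps independent of $\eps$ for the Schr\"odinger--Poisson equation and for weak nonlinearities, but a loss of derivatives excludes \eqref{eq:main} from his analysis. Carles and Gallo \cite{CarlesGallo} obtained the same conclusion for \eqref{eq:main} with analytic data, for short times and $N=\infty$. To our knowledge two questions have remained open: whether their result holds for data that are merely smooth, and whether the meshing strategy of \cite{BJM2} can be proved.

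We answer the first question in the negative and the second in the affirmative. Both answers depend on the number
\begin{equation*}
  \kappa=\sigma\norm{\Omega}=\tfrac d2\,\eps\tau N^2 .
\end{equation*}
If $\eps N$ is large and $\kappa\le\kappa_0<\pi$, the time discretization errors in $\rho$ and $J$ are $O(\tau)$ for Godunov splitting and $O(\tau^2)$ for Strang splitting, uniformly in $\eps$. The result covers the fully discrete schemes, aliasing included, on the whole interval where the WKB form persists, and $\rho$ may vanish. If $\kappa\ge\pi$ and $\tau\gg\eps^3$, errors of order one arise from data that tend to a constant in $C^\infty$.

Our argument has parallels with the analysis of splitting for the Benjamin--Ono equation by Dutta, Holden, Koley, and Risebro \cite{DHKR}, which builds on \cite{HLR,Lubich}. There the local error is expressed by Lie commutators. These are of lower order than their individual terms, as one sees by a frequency decomposition adapted to the nonsmooth symbol of the Hilbert transform. The local errors are then summed in a weak norm, in which the flow is stable. We too sum the errors in a weak norm. Here a nonsmooth symbol enters the stability estimate, namely that of $\Omega$, whose periodic extension has corners at the highest frequencies, and the weak norm is the linearized energy of Chiron and Rousset \cite{ChironRousset}. The main new step is a discrete version of this energy that the scheme preserves up to a factor $1+C\tau$ per step. We also use Strang's device \cite{Strang} of correcting the exact solution so that it satisfies the scheme to high order. The threshold $\pi$ is the one that Weideman and Herbst \cite{WH} found by linearizing at a plane wave. Plane waves and modified energies for fixed $\eps$ are studied in \cite{FGL,FG}.

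Section~\ref{sec:op} contains the assumptions, the main theorems, and two preliminary lemmas. Convergence is proved in Section~\ref{sec:godunov} for Godunov splitting and in Section~\ref{sec:strang} for Strang splitting. Section~\ref{sec:large} deals with larger time steps.

\section{Operator splitting}
\label{sec:op}

Following \cite{Grenier}, we write $u=ae^{i\phi/\eps}$ with a complex amplitude $a$. Then $u$ solves \eqref{eq:main} if $U=(a,\phi)$ solves
\begin{equation}
  \label{eq:grenier}
  U_t=A(U)+B(U),\qquad U|_{t=0}=(a_0,\phi_0),
\end{equation}
where
\begin{equation*}
  A(U)=\Bigl(-\nabla\phi\cdot\nabla a-\tfrac12a\Delta\phi+\tfrac{i\eps}{2}\Delta a,\ -\tfrac12\abs{\nabla\phi}^2\Bigr),
  \qquad B(U)=\bigl(0,-\abs{a}^2\bigr).
\end{equation*}
The flows $\Phi_A^t$ and $\Phi_B^t(U)=U+tB(U)$ represent the two equations in \eqref{eq:sub}. In these variables the splitting steps are
\begin{equation*}
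  \Pi^\tau=\Phi_A^\tau\circ\Phi_B^\tau,\qquad \Psi^\tau=\Phi_A^{\tau/2}\circ\Phi_B^\tau\circ\Phi_A^{\tau/2}.
\end{equation*}
We assume that the solution of \eqref{eq:grenier} obeys
\begin{equation}
  \label{eq:HYP}
  \norm{U(t)}_{H^s}\le R_s\quad\text{for $0\le t\le T$ and all $s\in\N$},
\end{equation}
with $R_s$ independent of $\eps$. By Grenier's theorem \cite{Grenier}, whose proof is the same on $\T^d$ as on $\R^d$, this holds for some $T>0$ if the data are bounded in every $H^s$. If the data converge in every $H^s$ as $\eps\to0$, it holds for small $\eps$ on any interval $[0,T]$ on which the limit problem has a smooth solution.

\begin{theorem}[First-order convergence]
  \label{thm:one}
  Assume \eqref{eq:HYP}, and let $m\in\N$ and $0<\kappa_0<\pi$. There are constants $K_0$ and $C_1$ such that, if
  \begin{equation}
    \label{eq:CFL}
    \eps N\ge K_0\qquad\text{and}\qquad \kappa\le\kappa_0,
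  \end{equation}
  then the Godunov approximation \eqref{eq:godunov} satisfies, for $t_n\le T$,
  \begin{align*}
    \norm{u^n-u(t_n)}_{L^\infty}&\le C_1\bigl(\tau/\eps+N^{-m}\bigr),\\
    \norm{\rho^n-\rho(t_n)}_{L^\infty}+\norm{J^n-J(t_n)}_{L^\infty}&\le C_1\bigl(\tau+N^{-m}\bigr).
  \end{align*}
  The constants are determined by $d$, $T$, $m$, $\kappa_0$, and finitely many of the $R_s$.
\end{theorem}

\begin{theorem}[Second-order convergence]
  \label{thm:two}
  Assume \eqref{eq:HYP}, and let $m\in\N$ and $0<\kappa_0<\pi$. There are constants $K_0$ and $C_2$, determined by the same quantities, such that under \eqref{eq:CFL} the Strang approximation \eqref{eq:strang} satisfies, for $t_n\le T$,
  \begin{align*}
    \norm{u^n-u(t_n)}_{L^\infty}&\le C_2\bigl(\tau^2/\eps+N^{-m}\bigr),\\
    \norm{\rho^n-\rho(t_n)}_{L^\infty}+\norm{J^n-J(t_n)}_{L^\infty}&\le C_2\bigl(\tau^2+N^{-m}\bigr).
  \end{align*}
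\end{theorem}

Thus, with $h$ and $\tau$ suitable fixed multiples of $\eps$, Strang splitting gives $u$ with error $O(\eps)$, and $\rho$ and $J$ with error $O(\eps^2)$. The condition $\kappa_0<\pi$ cannot be relaxed.

\begin{theorem}[Divergence]
  \label{thm:three}
  Let $T>0$, and let $(\eps,\tau,N)$, with $N=\infty$ allowed, run through a sequence along which
  \begin{equation*}
    \eps\to0,\qquad\tau\to0,\qquad\tau/\eps^3\to\infty,\qquad\kappa\ge\pi .
  \end{equation*}
  For each of the schemes \eqref{eq:godunov} and \eqref{eq:strang} there is a corresponding sequence of data, with $\phi_0=0$ and $a_0\to1$ in every $H^s$, such that
  \begin{equation*}
    \liminf\,\norm{\rho^n-\rho(t_n)}_{L^1}\ge c_0,\qquad n=\lfloor T/\tau\rfloor,
  \end{equation*}
  where $c_0>0$ is an absolute constant.
\end{theorem}

These data satisfy \eqref{eq:HYP} for small $\eps$, since the limit solution is $(1,-t)$. Taking $N=\infty$ shows that the result of \cite{CarlesGallo} does not extend to bounded sets of any Sobolev space. Moreover, $\kappa\ge\pi$ whenever $N\ge1/\eps$ and $\tau\ge2\pi\eps$. On grids that resolve the wave length, the restriction $\tau=O(\eps)$ is therefore necessary.

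We now fix the notation for the convergence proofs. Put $K=\eps N$. Until the end of Section~\ref{sec:strang} we assume that $\kappa\le\kappa_0$ and that $K$ is sufficiently large. Then
\begin{equation}
  \label{eq:scales}
  \sigma\le2\pi K^{-2},\qquad \tau\le N^{-1}\le\eps,\qquad K\le N .
\end{equation}
The constants $c$, $C$, $C_j$ do not depend on $\eps$, $\tau$, $N$, or $n$. For a smooth function on $\T^d$, the notation $f=\Oh(\eta)$ means that $\norm{f}_{H^s}\le C_s\eta$ for every $s$. For grid functions we use the real inner product $(y,z)=\re\int y\bar z\,dx$, which equals the average of $\re(y\bar z)$ over the grid, and its norm $\norm{\cdot}$. Functions act on grid functions by multiplication at the grid points. Finally, $\Theta(U)$ denotes the restriction of $ae^{i\phi/\eps}$ to the grid.

\begin{lemma}
  \label{lem:flows}
  (i) If $U=\Oh(1)$, there is $\bar t>0$ such that $\Phi_A^t(U)$ exists and is $\Oh(1)$ for $\abs{t}\le\bar t$. If also $U'=\Oh(1)$ and $U'-U=\Oh(\eta)$, then $\Phi_A^t(U')-\Phi_A^t(U)=\Oh(\eta)$ on the common time interval.\\
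  (ii) Let $U$ satisfy \eqref{eq:grenier} and \eqref{eq:HYP}, and let $F$ and all its time derivatives be $\Oh(1)$ on $[0,T]$. Then the solution of
  \begin{equation}
    \label{eq:lin}
    Y_t=d(A+B)(U)[Y]+F,\qquad Y|_{t=0}=0,
  \end{equation}
  and all its time derivatives are $\Oh(1)$ on $[0,T]$.
\end{lemma}
\begin{proof}
  (i) The phase solves $\phi_t+\frac12\abs{\nabla\phi}^2=0$. By the method of characteristics it is $\Oh(1)$ on an interval determined by the initial value of $\norm{\nabla^2\phi}_{L^\infty}$. The equation for $a$ is then linear. Its term $\frac{i\eps}2\Delta a$ does not contribute to the $H^s$ energy estimates, so these are uniform in $\eps$. The difference of two phases solves a homogeneous transport equation, and the difference of the amplitudes solves the amplitude equation with a source that is $\Oh(\eta)$.

  (ii) For $Y=(b,\psi)$ and $F=(f_1,f_2)$ the system reads
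  \begin{align*}
    b_t+\nabla\phi\cdot\nabla b+\tfrac12b\Delta\phi+\nabla a\cdot\nabla\psi+\tfrac12a\Delta\psi-\tfrac{i\eps}2\Delta b&=f_1,\\
    \psi_t+\nabla\phi\cdot\nabla\psi+2\re(\bar ab)&=f_2 .
  \end{align*}
  Differentiate $e_s=\norm{\psi}_{L^2}^2+\sum_{\abs{\gamma}\le s}\bigl(\norm{\partial^\gamma b}_{L^2}^2+\frac14\norm{\nabla\partial^\gamma\psi}_{L^2}^2\bigr)$ in time. The dispersive term drops out, and the transport terms are integrated by parts. The remaining terms of top order are $\mp\int\re(\bar a\,\partial^\gamma b)\,\Delta\partial^\gamma\psi\,dx$, and they cancel. Hence $e_s'\le C_s(e_s+1)$. Existence follows from these estimates as for symmetric hyperbolic systems, and the equation then bounds the time derivatives.
\end{proof}

\begin{lemma}
  \label{lem:band}
  Let $U=(a,\phi)=\Oh(1)$ and $j\in\N$. Then $ae^{i\phi/\eps}$ differs by $\Oh(N^{-j})$ from its Fourier truncation to $\abs{k}\le N/16$, and
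  \begin{equation}
    \label{eq:free}
    \norm{e^{-is\Omega/\eps}\Theta(U)-\Theta(\Phi_A^s(U))}\le C_j\tau N^{-j}\quad\text{for }\abs{s}\le\tau .
  \end{equation}
\end{lemma}
\begin{proof}
  We may assume that $K\ge32\norm{\nabla\phi}_{L^\infty}$. For $\abs{k}>N/16$ the function $\phi/(\eps\abs{k})$ is $\Oh(1)$, and its gradient has length at most $1/2$. Repeated integration by parts bounds the $k$th Fourier coefficient of $ae^{i\phi/\eps}$ by $C_j\abs{k}^{-j}$ for every $j$, which proves the first claim. Applying it to $\Phi_A^s(U)$, we see that $w(s)=\Theta(\Phi_A^s(U))$ satisfies $\norm{w_s+i\eps^{-1}\Omega w}\le C_jN^{-j}$ for every $j$. Now \eqref{eq:free} follows from the variation-of-constants formula.
\end{proof}

\section{Godunov splitting}
\label{sec:godunov}

We begin with the local error, which we remove to high order by correcting the exact solution. We then prove that the scheme is stable near the corrected solution.

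\begin{lemma}
  \label{lem:local-1}
  Assume \eqref{eq:HYP}, and let $M\in\N$. There is $W(t)=U(t)+\Oh(\tau)$, with $W(0)=U(0)$, such that
  \begin{equation*}
    W(t+\tau)-\Pi^\tau(W(t))=\Oh(\tau^{M+2})\quad\text{for }0\le t\le T-\tau .
  \end{equation*}
\end{lemma}
\begin{proof}
  The time derivatives of $\Phi_A^t(V)$ are polynomials in $\eps$, in the real components of $\Phi_A^t(V)$, and in their space derivatives. By Lemma~\ref{lem:flows}~(i) and Taylor's formula, we therefore have, for $V=\Oh(1)$,
  \begin{equation}
    \label{eq:taylor}
    \Pi^\tau(V)=V+\sum_{j=1}^{M+1}\tau^jP_j(V)+\Oh(\tau^{M+2}),
  \end{equation}
  with polynomial differential operators $P_j$ of the same kind. Here $P_1=A+B$ and
  \begin{equation*}
    P_2=\tfrac12dP_1[P_1]+\tfrac12[A,B],\qquad [A,B]=dA[B]-dB[A].
  \end{equation*}
  The Lie commutator contains no negative power of $\eps$, since
  \begin{equation*}
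    [A,B](a,\phi)=\Bigl(\nabla\abs{a}^2\cdot\nabla a+\tfrac12a\Delta\abs{a}^2,\ -\abs{a}^2\Delta\phi-\eps\im(\bar a\Delta a)\Bigr).
  \end{equation*}
  Put $W=U+\sum_{j=1}^M\tau^jY_j$, and expand $W(t+\tau)-\Pi^\tau(W(t))$ in powers of $\tau$. The coefficients of $\tau^0$ and $\tau^1$ vanish by \eqref{eq:grenier}. For $1\le j\le M$ the coefficient of $\tau^{j+1}$ is
  \begin{equation*}
    \partial_tY_j-d(A+B)(U)[Y_j]-F_j,
  \end{equation*}
  where $F_j$ is a polynomial in $\eps$, $U,Y_1,\dots,Y_{j-1}$, and their derivatives. In particular,
  \begin{equation}
    \label{eq:F1}
    F_1=P_2(U)-\tfrac12U_{tt}=\tfrac12[A,B](U).
  \end{equation}
  We define $Y_1,\dots,Y_M$ successively as the solutions of \eqref{eq:lin} with $F=F_j$. By Lemma~\ref{lem:flows}~(ii), they and their time derivatives are $\Oh(1)$, so the remainder is $\Oh(\tau^{M+2})$.
\end{proof}

\begin{lemma}
  \label{lem:stab}
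  Let $M\ge d+6$, and let $U_n=(a_n,\phi_n)=\Oh(1)$, $t_n\le T$, satisfy
  \begin{equation}
    \label{eq:defect}
    U_{n+1}-\Pi^\tau(U_n)=\Oh(\tau N^{-M}).
  \end{equation}
  If $u^n$ solves \eqref{eq:godunov} and $\norm{u^0-\Theta(U_0)}\le CN^{-M}$, then
  \begin{equation*}
    \norm{u^n-\Theta(U_n)}\le CN^{3-M}\quad\text{for }t_n\le T .
  \end{equation*}
\end{lemma}

The proof uses the following norms for grid functions $z$ and operators $X$:
\begin{equation*}
  \norm{z}_1=\eps\bigl(\norm{z}^2+\norm{\nabla z}^2\bigr)^{1/2},\qquad
  \norm{X}_*=\sup_{y,z\ne0}\frac{\abs{(Xy,z)}}{\norm{y}_1\norm{z}_1}.
\end{equation*}
They satisfy
\begin{equation}
  \label{eq:inverse}
  \eps\norm{z}\le\norm{z}_1\le CK\norm{z},\qquad\norm{Xz}\le CK\norm{X}_*\norm{z}_1 .
\end{equation}
Fix a smooth, real, even function $\chi$ with compact support in $\{\abs{\xi}<1\}$ and with $\chi=1$ for $\abs{\xi}\le1/2$. Let $D_j$ be the Fourier multiplier on the grid with symbol $ik_j\chi(k/N)$. For a real function $\phi$ we define
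\begin{gather*}
  \cT_\phi=\tfrac12\sum_{j=1}^d\bigl((\partial_j\phi)D_j+D_j(\partial_j\phi)\bigr),\qquad
  \Omega_\phi=e^{-i\phi/\eps}\,\Omega\,e^{i\phi/\eps},\\
  \cL_\phi=\Omega_\phi-\tfrac12\abs{\nabla\phi}^2+i\eps\cT_\phi .
\end{gather*}
The transport operator $\cT_\phi$ is skew-adjoint and maps real functions to real functions. The operator $\cL_\phi$ is self-adjoint, and it represents the kinetic energy relative to the velocity $\nabla\phi$. We need the following commutator estimates, which are proved after Lemma~\ref{lem:stab}.

\begin{lemma}
  \label{lem:COM}
  Let $\phi,\psi,b=\Oh(1)$, with $\phi$ and $\psi$ real. Then
  \begin{gather}
    (\cL_\phi z,z)+\eps^2\norm{z}^2\ge c\norm{z}_1^2,\qquad \norm{\cL_\phi}_*\le C,\qquad\norm{\cL_\phi}\le\tfrac d2K^2+CK,\label{eq:com1}\\
    \norm{[\cT_\phi,\cL_\phi]}_*\le C,\qquad\norm{\cL_{\phi+s\psi}-\cL_\phi}_*\le C\abs{s}\quad\text{for }\abs{s}\le1,\label{eq:com2}\\
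    \eps\norm{\cT_\phi z}+\norm{[\cT_\phi,b]z-(\nabla\phi\cdot\nabla b)z}\le C\norm{z}_1,\qquad\norm{[\cT_\phi,b]}\le C.\label{eq:com3}
  \end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
  We first record two consequences of Lemma~\ref{lem:COM}. By \eqref{eq:com1}, the unitary operators $e^{is\cL_\phi}$, $s\in\R$, are uniformly bounded in $\norm{\cdot}_1$. The same is true of $e^{s\cT_\phi}$ for $\abs{s}\le\tau$, since $\norm{e^{s\cT_\phi}z-z}\le C\sigma\norm{z}_1$ and $\sigma K\le C$. Integrating the first bound of \eqref{eq:com2} in $s$ and using the second, we obtain
  \begin{equation}
    \label{eq:conj}
    \norm{\cL_{\phi'}-e^{-s\cT_\phi}\cL_\phi e^{s\cT_\phi}}_*\le C\tau\quad\text{if $\phi'-\phi=\Oh(\tau)$ and $\abs{s}\le\tau$}.
  \end{equation}
  Write $\cT_n=\cT_{\phi_n}$, $\cL_n=\cL_{\phi_n}$, and
  \begin{gather*}
    r_n(z)=\re(\bar a_nz),\qquad \norm{z}_{E_n}=\norm{z}_1+\norm{r_n(z)},\\
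    S_nz=z-2i\sigma a_nr_n(z),\qquad Q_n=e^{-i\sigma\cL_n},\qquad R_n=e^{-\tau\cT_n}.
  \end{gather*}
  From \eqref{eq:scales}, \eqref{eq:inverse}, and \eqref{eq:com1} we get $\norm{z}_{E_n}\le CK\norm{z}$ and
  \begin{equation}
    \label{eq:near}
    \norm{S_nz-z}\le C\sigma\norm{r_n(z)},\qquad\norm{Q_n^{\pm1}z-z}\le\sigma\norm{\cL_nz}\le CK^{-1}\norm{z}_1 .
  \end{equation}
  Hence $S_n$ and $Q_n^{\pm1}$ are uniformly bounded in $\norm{\cdot}_{E_n}$.

  \smallskip
  \emph{Step 1: The error equation.} Define $z_n$ by $u^n=e^{i\phi_n/\eps}(a_n+z_n)$ on the grid, and suppose that $\norm{z_n}_{L^\infty}\le1$. Let $(a(s),\phi(s))=\Phi_A^s\circ\Phi_B^\tau(U_n)$ for $0\le s\le\tau$, so that $a(0)=a_n$ and $\phi(0)=\phi_n-\tau\abs{a_n}^2$. Expanding the exponential in $\cN$ gives
  \begin{equation*}
    \cN(u^n)=e^{i\phi(0)/\eps}\bigl(a_n+S_nz_n+g\bigr),\qquad\abs{g}\le C\sigma\abs{z_n}^2 .
  \end{equation*}
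  Since $\phi_s=-\frac12\abs{\nabla\phi}^2$, the unitary operators $G(s)=e^{-i\phi(s)/\eps}e^{-is\Omega/\eps}e^{i\phi(0)/\eps}$ satisfy
  \begin{equation*}
    G'(s)=-\bigl(\cT_{\phi(s)}+i\eps^{-1}\cL_{\phi(s)}\bigr)G(s),\qquad G(0)=I.
  \end{equation*}
  The function $y(s)=e^{-s\cT_n}e^{-is\cL_n/\eps}z$ solves the same equation up to the residual
  \begin{equation*}
    \cT_{\phi(s)-\phi_n}\,y+i\eps^{-1}\bigl(\cL_{\phi(s)}-e^{-s\cT_n}\cL_ne^{s\cT_n}\bigr)y .
  \end{equation*}
  As $\phi(s)-\phi_n=\Oh(\tau)$, the estimates \eqref{eq:com3}, \eqref{eq:conj}, and \eqref{eq:inverse} bound the norm of this residual by $C\sigma K\norm{z}_1\le CK^{-1}\norm{z}_1$. Therefore
  \begin{equation*}
    \norm{G(\tau)z-R_nQ_nz}\le C\tau K^{-1}\norm{z}_1 .
  \end{equation*}
  The scheme now reads
  \begin{equation*}
    a_{n+1}+z_{n+1}=e^{i(\phi(\tau)-\phi_{n+1})/\eps}\,G(\tau)\bigl(a_n+S_nz_n+g\bigr).
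  \end{equation*}
  By \eqref{eq:defect}, the exponential factor differs from one by at most $C\tau N^{1-M}$. By \eqref{eq:free} and \eqref{eq:defect}, $\norm{G(\tau)a_n-a_{n+1}}\le C\tau N^{-M}$. We conclude that
  \begin{equation}
    \label{eq:error}
    \begin{gathered}
      z_{n+1}=R_nQ_nS_nz_n+\delta_n,\\
      \norm{\delta_n}\le C\tau\bigl(K^{-1}\norm{z_n}_{E_n}+\eps^{-1}\norm{z_n}_{L^\infty}\norm{z_n}+N^{1-M}\bigr).
    \end{gathered}
  \end{equation}

  \smallskip
  \emph{Step 2: A discrete energy.} The maps $Q_n$ and $S_n$ preserve the symplectic form $(iy,z)$. For $S_n$ this follows from $(a_nf,z)=(f,r_n(z))$ for real $f$. Consequently, the quadratic form $q_n(z)=\sigma^{-1}(iQ_nS_nz,z)$ satisfies
  \begin{equation}
    \label{eq:inv}
    q_n(Q_nS_nz)=q_n(z).
  \end{equation}
  Inserting the definitions, we find
  \begin{equation}
    \label{eq:q}
    q_n(z)=\bigl(\sigma^{-1}\sin(\sigma\cL_n)z,z\bigr)+2\bigl(r_n(z),r_n(Q_n^{-1}z)\bigr).
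  \end{equation}
  Put $\cE_n(z)=q_n(z)+\eps^2\norm{z}^2$, and fix $\kappa_1\in(\kappa_0,\pi)$. For large $K$, \eqref{eq:com1} shows that the spectrum of $\cL_n$ lies in $[-\eps^2,\kappa_1/\sigma]$. For $\lambda$ in this interval,
  \begin{equation*}
    \frac{\sin\kappa_1}{\kappa_1}(\lambda+\eps^2)\le\frac{\sin(\sigma\lambda)}{\sigma}+\eps^2\le\lambda+3\eps^2 .
  \end{equation*}
  This is where the condition $\kappa_0<\pi$ enters. By \eqref{eq:near}, the last term in \eqref{eq:q} differs from $2\norm{r_n(z)}^2$ by at most $CK^{-1}\norm{r_n(z)}\norm{z}_1$. For large $K$ it follows that
  \begin{equation}
    \label{eq:equiv}
    c\norm{z}_{E_n}^2\le\cE_n(z)\le C\norm{z}_{E_n}^2 .
  \end{equation}
  In particular, $\cE_n^{1/2}$ is a norm.

  \smallskip
  \emph{Step 3: The change of the energy in one step.} We claim that
  \begin{equation}
    \label{eq:growth}
    \cE_{n+1}(R_nQ_nS_nz)\le(1+C\tau)\,\cE_n(z).
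  \end{equation}
  The unitary operator $R_n$ commutes with taking real parts. Thus $q_{n+1}(R_ny)$ is given by the right-hand side of \eqref{eq:q} at $y$, with $\cL_n$, $Q_n$, and $r_n$ replaced by
  \begin{equation*}
    \tilde\cL=R_n^{-1}\cL_{n+1}R_n,\qquad\tilde Q=e^{-i\sigma\tilde\cL},\qquad\tilde r(y)=\re\bigl(R_n^{-1}\bar a_{n+1}R_ny\bigr).
  \end{equation*}
  By \eqref{eq:conj} we have $\norm{\tilde\cL-\cL_n}_*\le C\tau$. The variation-of-constants formula and \eqref{eq:inverse} then give
  \begin{equation}
    \label{eq:dQ}
    \norm{\tilde Q^{\pm1}-Q_n^{\pm1}}_*\le C\sigma\tau,\qquad\norm{(\tilde Q^{-1}-Q_n^{-1})y}\le C\tau\norm{y}_1 .
  \end{equation}
  To estimate $\tilde r$, let $b=\nabla\phi_n\cdot\nabla\bar a_{n+1}$ and write
  \begin{equation*}
    R_n^{-1}\bar a_{n+1}R_n=\bar a_{n+1}+\int_0^\tau e^{s\cT_n}[\cT_n,\bar a_{n+1}]e^{-s\cT_n}\,ds .
  \end{equation*}
  By \eqref{eq:com3} we may replace the commutator by $b$, at the cost of an error $C\tau\norm{y}_1$ when the operator is applied to $y$. Also, $\norm{e^{s\cT_n}be^{-s\cT_n}-b}\le C\tau\le C\eps$. Hence
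  \begin{equation*}
    \norm{R_n^{-1}\bar a_{n+1}R_ny-(\bar a_{n+1}+\tau b)y}\le C\tau\norm{y}_1 .
  \end{equation*}
  From \eqref{eq:defect}, the formula for $A$, and \eqref{eq:scales} we obtain
  \begin{equation*}
    \bar a_{n+1}+\tau b=\bigl(1-\tfrac\tau2\Delta\phi_n\bigr)\bar a_n+\Oh(\tau\eps).
  \end{equation*}
  The factor in front of $\bar a_n$ is real, and so
  \begin{equation}
    \label{eq:dr}
    \norm{\tilde r(y)-r_n(y)}\le C\tau\norm{y}_{E_n}.
  \end{equation}
  The first bound in \eqref{eq:dQ} controls the change of the first term of \eqref{eq:q}. For the second term we use \eqref{eq:dr}, the second bound in \eqref{eq:dQ}, and the identity
  \begin{equation*}
    \tilde r(\tilde Q^{-1}y)-r_n(Q_n^{-1}y)=\tilde r\bigl((\tilde Q^{-1}-Q_n^{-1})y\bigr)+(\tilde r-r_n)(Q_n^{-1}y).
  \end{equation*}
  The result is
  \begin{equation*}
    \abs{q_{n+1}(R_ny)-q_n(y)}\le C\tau\norm{y}_{E_n}^2 .
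  \end{equation*}
  We take $y=Q_nS_nz$ and apply \eqref{eq:inv}. Since, in addition,
  \begin{equation*}
    \eps\norm{R_nQ_nS_nz}=\eps\norm{S_nz}\le\eps\norm{z}+C\tau\norm{r_n(z)},
  \end{equation*}
  the claim \eqref{eq:growth} follows from \eqref{eq:equiv}.

  \smallskip
  \emph{Step 4: Induction.} Let $e_n=\cE_n(z_n)^{1/2}$. Then $e_0\le CN^{1-M}$. Suppose that $\norm{z_k}_{L^\infty}\le N^{-2}$ for all $k<n$. Using $\norm{z_k}\le C\eps^{-1}e_k$ and $K\eps^{-2}N^{-2}\le1$ in \eqref{eq:error}, we get
  \begin{equation*}
    \cE_{k+1}(\delta_k)^{1/2}\le CK\norm{\delta_k}\le C\tau\bigl(e_k+N^{2-M}\bigr).
  \end{equation*}
  Together with \eqref{eq:growth} this yields $e_{k+1}\le(1+C\tau)e_k+C\tau N^{2-M}$. Therefore $e_n\le CN^{2-M}$ and $\norm{z_n}\le CN^{3-M}$, with $C$ independent of $n\le T/\tau$. Consequently,
  \begin{equation*}
    \norm{z_n}_{L^\infty}\le(2N+1)^{d/2}\norm{z_n}\le N^{-2},
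  \end{equation*}
  because $M\ge d+6$ and $N\ge K$ is large. This closes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:COM}]
  We first derive bounds in the operator norm. These suffice for high frequencies, and for low frequencies we use cancellations.

  A Fourier multiplier $p(D)$ on the grid has a symbol of period $2N+1$ in each variable, and $[p(D),e^{ik\cdot x}]=e^{ik\cdot x}\bigl(p(D+k)-p(D)\bigr)$. If $p$ has Lipschitz constant $\Lambda$, it follows that
  \begin{equation*}
    \norm{[p(D),b]}\le\Lambda\sum_{k\in\Z^d}\abs{k}\,\abs{\hat b(k)}\le C\Lambda\norm{b}_{C^{d+2}} .
  \end{equation*}
  The periodic symbol of $\Omega$ is $\frac{\eps^2}2\operatorname{dist}(k,(2N+1)\Z^d)^2$. It has corners, but it is Lipschitz with $\Lambda\le C\eps K$. For $D_j$ we have $\Lambda\le C$. Thus
  \begin{equation}
    \label{eq:lip}
    \norm{[\Omega_\phi,b]}=\norm{[\Omega,b]}\le C\eps K\norm{b}_{C^{d+2}},\qquad\norm{[D_j,b]}\le C\norm{b}_{C^{d+2}} .
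  \end{equation}
  This gives $\norm{[\cT_\phi,b]}\le C$, $\eps\norm{\cT_\phi z}\le C\norm{z}_1$, and
  \begin{equation}
    \label{eq:lower}
    \norm{\cL_\phi-\Omega_\phi}\le CK,
  \end{equation}
  which implies the last bound in \eqref{eq:com1}. The derivative of $\cL_\phi$ with respect to $\phi$ in the direction $\psi$ is
  \begin{equation*}
    \dot\cL=i\eps^{-1}[\Omega_\phi,\psi]-\nabla\phi\cdot\nabla\psi+i\eps\cT_\psi,
  \end{equation*}
  so $\norm{\dot\cL}\le CK$.

  Next, expand the smooth periodic symbol of $D_j$ in a Fourier series. This gives $D_j=\sum_{l\in\Z^d}c_l\theta_l$, where $\theta_lz(x)=z(x+hl)$ and $\abs{c_l}\le C_\nu N(1+\abs{l})^{-\nu}$ for every $\nu$. We have
  \begin{equation*}
    e^{i\phi/\eps}\theta_le^{-i\phi/\eps}=b_l\theta_l,\qquad b_l(x)=e^{i(\phi(x)-\phi(x+hl))/\eps},
  \end{equation*}
  and $\norm{b_l}_{C^{d+2}}\le C(1+\abs{l})^{d+2}$ because $h\le\eps$. Since $\theta_l$ commutes with $\Omega$, \eqref{eq:lip} shows that $\norm{[\Omega_\phi,D_j]}\le CN\eps K=CK^2$. Combining this with \eqref{eq:lip} and $\norm{D_j}\le CN$, we find $\norm{[\cT_\phi,\cL_\phi]}\le CK^2$.

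  Now let $P$ be the projection onto the frequencies $\abs{k}\le N/4$, let $P^\perp=I-P$, and let $y=Py$. We call an error negligible if its norm is at most $C_jN^{-j}\norm{y}$ for every $j$. By Lemma~\ref{lem:band}, multiplication by an $\Oh(1)$ function or by $e^{\pm i\phi/\eps}$ enlarges the spectrum by at most $N/16$, up to a negligible error. In the operators under consideration, at most three multiplications precede any Fourier multiplier. The multipliers therefore act only on frequencies $\abs{k}\le N/2$, where no aliasing occurs and $D_j=\partial_j$. So, up to negligible errors, we may replace $\cT_\phi$ by $\cT^0=\nabla\phi\cdot\nabla+\frac12\Delta\phi$ and $\Omega_\phi$ by
  \begin{equation*}
    e^{-i\phi/\eps}\bigl(-\tfrac{\eps^2}2\Delta\bigr)e^{i\phi/\eps}=-\tfrac{\eps^2}2\Delta-i\eps\cT^0+\tfrac12\abs{\nabla\phi}^2 .
  \end{equation*}
  Writing $\simeq$ for equality on the grid up to a negligible error, we obtain
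  \begin{equation}
    \label{eq:low}
    \begin{aligned}
      \cL_\phi y&\simeq-\tfrac{\eps^2}2\Delta y,&\dot\cL y&\simeq0,\\
      [\cT_\phi,\cL_\phi]y&\simeq-\tfrac{\eps^2}2[\cT^0,\Delta]y,\qquad&[\cT_\phi,b]y&\simeq(\nabla\phi\cdot\nabla b)y .
    \end{aligned}
  \end{equation}
  The last relation and the inequality $\norm{P^\perp z}\le4K^{-1}\norm{z}_1$ complete the proof of \eqref{eq:com3}.

  Let $X$ be one of the self-adjoint operators $\cL_\phi$, $\dot\cL$, and $[\cT_\phi,\cL_\phi]$. The third-order terms in $[\cT^0,\Delta]$ cancel. By \eqref{eq:low}, $X$ therefore acts on the range of $P$ as $\eps^2$ times a differential operator of order at most two with $\Oh(1)$ coefficients. The resulting function has frequencies $\abs{k}\le N/2$ up to a negligible error, so its pairing with a grid function may be computed as an integral. One integration by parts gives $\abs{(XPy,z)}\le C\norm{y}_1\norm{z}_1$ for all $y$ and $z$. By symmetry the same bound holds for $(XP^\perp y,Pz)$. Finally,
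  \begin{equation*}
    \abs{(XP^\perp y,P^\perp z)}\le CK^2\norm{P^\perp y}\norm{P^\perp z}\le C\norm{y}_1\norm{z}_1 .
  \end{equation*}
  Thus $\norm{X}_*\le C$. This proves the second bound in \eqref{eq:com1} and, after integrating $\dot\cL$ along the segment from $\phi$ to $\phi+s\psi$, also \eqref{eq:com2}.

  It remains to prove the lower bound in \eqref{eq:com1}. Let $w=P^\perp z$. By Lemma~\ref{lem:band}, the grid function $e^{i\phi/\eps}w$ has frequencies $\abs{k}\ge3N/16$, up to an error at most $C_jN^{-j}\norm{w}$. Using \eqref{eq:lower}, we get for large $K$
  \begin{equation*}
    (\cL_\phi w,w)\ge\bigl(\tfrac9{512}K^2-CK\bigr)\norm{w}^2\ge c\,\eps^2\norm{\nabla w}^2 .
  \end{equation*}
  By \eqref{eq:low} and the orthogonality of $\Delta Pz$ and $w$,
  \begin{equation*}
    (\cL_\phi z,z)\ge\tfrac{\eps^2}2\norm{\nabla Pz}^2+(\cL_\phi w,w)-CN^{-2}\norm{z}^2 .
  \end{equation*}
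  Since $CN^{-2}=C\eps^2K^{-2}\le\eps^2/2$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
  Let $M=m+d+6$, and put $U_n=(a_n,\phi_n)=W(t_n)$ with $W$ from Lemma~\ref{lem:local-1}. Since $\tau\le N^{-1}$, Lemma~\ref{lem:stab} applies and gives $\norm{u^n-\Theta(U_n)}\le CN^{3-M}$. Interpolants satisfy $\norm{z}_{C^1}\le CN^{d/2+1}\norm{z}$. Together with Lemma~\ref{lem:band} this shows that
  \begin{equation}
    \label{eq:final}
    \norm{u^n-a_ne^{i\phi_n/\eps}}_{C^1}\le CN^{-m}.
  \end{equation}
  Now $U_n-U(t_n)=\Oh(\tau)$, which gives the bound for $u^n-u(t_n)$. The density and the current of a function $ae^{i\phi/\eps}$ are
  \begin{equation*}
    \abs{a}^2\qquad\text{and}\qquad\abs{a}^2\nabla\phi+\eps\im(\bar a\nabla a).
  \end{equation*}
  No negative power of $\eps$ appears here, and the bounds for $\rho^n$ and $J^n$ follow.
\end{proof}

\begin{remark}
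  For given $d$ and $m$ the proof uses only finitely many derivatives of $U$. It therefore applies unchanged to solutions that are bounded in a single space $H^s$, provided that $s$ is large enough in terms of $d$ and $m$. The same holds in the next section.
\end{remark}

\section{Strang splitting}
\label{sec:strang}

The two schemes are conjugate through half a step of the linear equation, so no new stability estimate is needed. The gain of one order comes from the local error, in which the commutator $[A,B]$ no longer appears at leading order.

\begin{lemma}
  \label{lem:local-2}
  Assume \eqref{eq:HYP}, and let $M\in\N$. There is $W(t)=U(t)+\Oh(\tau^2)$, with $W(0)=U(0)$, such that
  \begin{equation*}
    W(t+\tau)-\Psi^\tau(W(t))=\Oh(\tau^{M+2})\quad\text{for }0\le t\le T-\tau .
  \end{equation*}
\end{lemma}
\begin{proof}
  The map $\Psi^\tau$ has an expansion of the form \eqref{eq:taylor}, with $P_1=A+B$ and
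  \begin{equation*}
    P_2=\tfrac12\bigl(dA[A]+dA[B]+dB[A]+dB[B]\bigr)=\tfrac12dP_1[P_1].
  \end{equation*}
  We construct $W$ as in Lemma~\ref{lem:local-1}. In place of \eqref{eq:F1} we now have $F_1=P_2(U)-\frac12U_{tt}=0$, and therefore $Y_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  Let $M=m+d+6$, take $W$ from Lemma~\ref{lem:local-2}, and put
  \begin{equation*}
    \tilde u^n=e^{-i\sigma\Omega/2}u^n,\qquad\tilde U_n=\Phi_A^{\tau/2}(W(t_n)).
  \end{equation*}
  Then $\tilde u^n$ solves \eqref{eq:godunov}. By Lemma~\ref{lem:flows}~(i),
  \begin{equation*}
    \Pi^\tau(\tilde U_n)=\Phi_A^{\tau/2}\bigl(\Psi^\tau(W(t_n))\bigr)=\tilde U_{n+1}+\Oh(\tau^{M+2}),
  \end{equation*}
  and $\norm{\tilde u^0-\Theta(\tilde U_0)}\le CN^{-M}$ by \eqref{eq:free}. Lemma~\ref{lem:stab} gives $\norm{\tilde u^n-\Theta(\tilde U_n)}\le CN^{3-M}$. We apply the unitary operator $e^{i\sigma\Omega/2}$ and use \eqref{eq:free} once more to obtain
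  \begin{equation*}
    \norm{u^n-\Theta(W(t_n))}\le CN^{3-M}.
  \end{equation*}
  Thus \eqref{eq:final} holds with $(a_n,\phi_n)=W(t_n)=U(t_n)+\Oh(\tau^2)$, and we conclude as before.
\end{proof}

\section{Larger time steps}
\label{sec:large}

When $\kappa\ge\pi$, the constant solution is linearly unstable under the scheme, as observed in \cite{WH}. We pass from linear to nonlinear instability by the standard comparison with the fastest growing mode. The point is that the estimates are uniform in $\sigma$, which may now tend to zero or to infinity. In this section all constants are absolute, and $o(\cdot)$ refers to the sequence in Theorem~\ref{thm:three}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
  Write $u^j=e^{-ij\sigma}(1+\alpha_j)$. For $\alpha=p+iq$ with $p$ and $q$ real, let
  \begin{equation*}
    \norm{\alpha}_{\mathcal W}=\sum_k\bigl(\abs{\hat p(k)}^2+\abs{\hat q(k)}^2\bigr)^{1/2}.
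  \end{equation*}
  This norm is equivalent to $\sum_k\abs{\hat\alpha(k)}$. Up to constants, it is therefore submultiplicative, also for products on the grid, and it dominates the maximum norm. Expanding the exponential, we find for $(1+\sigma)\norm{\alpha}_{\mathcal W}\le1$ that
  \begin{equation}
    \label{eq:rem}
    e^{i\sigma}\cN(1+\alpha)=1+\alpha-2i\sigma p+g,\qquad\norm{g}_{\mathcal W}\le C_0\sigma(1+\sigma)\norm{\alpha}_{\mathcal W}^2 .
  \end{equation}
  On the vector $(\hat p(k),\hat q(k))$, the operator $e^{-i\sigma\Omega}$ and the map $\alpha\mapsto\alpha-2i\sigma p$ act as $R(\beta_k)$ and $S$, where
  \begin{equation*}
    \beta_k=\tfrac12\eps\tau\abs{k}^2,\qquad
    R(\beta)=\begin{pmatrix}\cos\beta&\sin\beta\\-\sin\beta&\cos\beta\end{pmatrix},\qquad
    S=\begin{pmatrix}1&0\\-2\sigma&1\end{pmatrix}.
  \end{equation*}
  The rotations are isometries, and $S$ has norm $\lambda_*=\sigma+\sqrt{1+\sigma^2}\in[1+\sigma,1+2\sigma]$. Hence the linearization of either scheme has norm at most $\lambda_*$ with respect to $\norm{\cdot}_{\mathcal W}$.

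  For Strang splitting the linearized step is $L(\beta_k)$, where $L(\beta)=R(\beta/2)SR(\beta/2)$. At $\beta_*=\pi-\arctan\sigma$ a calculation gives
  \begin{equation*}
    L(\beta_*)=-\sqrt{1+\sigma^2}\,I-\sigma\begin{pmatrix}0&1\\1&0\end{pmatrix}.
  \end{equation*}
  Since $\kappa\ge\pi>\beta_*$, we can move from the origin through the available frequencies in unit steps until $\beta_k$ is about to exceed $\beta_*$. This produces a frequency $k\ne0$ with
  \begin{equation*}
    \abs{k}\le C(\eps\tau)^{-1/2},\qquad\abs{\beta_k-\beta_*}\le C(\eps\tau)^{1/2}=o(\min\{1,\sigma\}),
  \end{equation*}
  where we have used $\tau/\eps^3\to\infty$. Then $\norm{L(\beta_k)-L(\beta_*)}\le\lambda_*\abs{\beta_k-\beta_*}=o(\sigma)$. The eigenvalues of the symmetric matrix $L(\beta_*)$ are $2\sigma$ apart. It follows that $L(\beta_k)$ has a real eigenvalue $-\lambda$ with $\lambda=\lambda_*+o(\sigma)$, and a unit eigenvector that tends to $(1,1)/\sqrt2$. For Godunov splitting the matrix is $R(\beta_k)S$. It has the same eigenvalue, and its eigenvector is obtained by applying $R(\beta_k/2)$. Since $\pi/4<\beta_*/2<\pi/2$, in both cases the unit eigenvector $(e_1,e_2)$ eventually satisfies $e_1\ge1/2$. Moreover, $\lambda_*^2-\lambda_*\ge\sigma(1+\sigma)$, so eventually
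  \begin{equation}
    \label{eq:gap}
    \lambda\ge1+\sigma/2,\qquad\lambda^2-\lambda_*\ge\tfrac12\sigma(1+\sigma).
  \end{equation}

  Let $n=\lfloor T/\tau\rfloor$ and $0<\delta\le\min\{1/4,1/(8C_0)\}$. The functions
  \begin{equation*}
    \ell_j=\delta(-\lambda)^{j-n}(e_1+ie_2)\cos(k\cdot x)
  \end{equation*}
  solve the linearized scheme, and $\norm{\ell_j}_{\mathcal W}=\delta\lambda^{j-n}$. We choose $a_0=1+\ell_0$ and claim that
  \begin{equation}
    \label{eq:track}
    \norm{\alpha_j-\ell_j}_{\mathcal W}\le8C_0\delta^2\lambda^{2(j-n)}\quad\text{for }0\le j\le n .
  \end{equation}
  This is clear for $j=0$. If it holds for some $j<n$, then $\norm{\alpha_j}_{\mathcal W}\le2\delta\lambda^{j-n}\le(1+\sigma)^{-1}$. By \eqref{eq:rem} and \eqref{eq:gap},
  \begin{equation*}
    \norm{\alpha_{j+1}-\ell_{j+1}}_{\mathcal W}\le\bigl(8C_0\lambda_*+4C_0\sigma(1+\sigma)\bigr)\delta^2\lambda^{2(j-n)}\le8C_0\delta^2\lambda^{2(j+1-n)},
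  \end{equation*}
  which proves \eqref{eq:track}. For $j=n$ we obtain
  \begin{equation*}
    \norm{\rho^n-1-2\delta e_1\cos(k\cdot x)}_{L^\infty}\le C\delta^2 .
  \end{equation*}
  Since $\norm{\cos(k\cdot x)}_{L^1}=2/\pi$, we can fix an absolute $\delta$ so small that $\norm{\rho^n-1}_{L^1}\ge\delta/2$.

  Next we check that $a_0\to1$ in every $H^s$. As $\norm{\ell_0}_{H^s}\le(1+\abs{k})^s\lambda^{-n}$, it suffices to show that $\log\frac1{\eps\tau}=o(n\log\lambda)$. If $\sigma\le1$, then $n\log\lambda\ge cT/\eps$, while $\log\frac1{\eps\tau}\le4\log\frac1\eps$. If $\sigma\ge1$, then $n\log\lambda\ge cT\tau^{-1}(1+\log\sigma)$, while $\log\frac1{\eps\tau}=2\log\frac1\tau+\log\sigma$. The assertion follows in both cases.

  Finally, the exact solution depends on $x$ only through $k\cdot x$. It is therefore a solution of the one-dimensional equation, and it is smooth for all times. The conservation of mass and energy gives
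  \begin{equation*}
    \norm{\rho(t)-1}_{L^2}^2\le\int\Bigl(\eps^2\abs{\nabla a_0}^2+\bigl(\abs{a_0}^2-1\bigr)^2\Bigr)\,dx\to0,
  \end{equation*}
  uniformly in $t$. The theorem thus holds with $c_0=\delta/2$.
\end{proof}

\begin{remark}
  We make no claim about times after the breakdown of the WKB form, or about the range $\kappa\ge\pi$, $\tau=O(\eps^3)$. The data in Theorem~\ref{thm:three} depend on $\eps$, as is allowed in \eqref{eq:HYP}.
\end{remark}

\end{document}
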